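\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\td{\mathrm d}
\def\e{\mathbf e}
\def\j{\mathbf j}
\def\ve{\varepsilon}

\begin{document}

\title{\bf\large On the Indeterminacy of Equilibria in Continuous-Time Mean-Variance and Mean-Deviation Portfolio Optimisation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small{\bf Abstract.} We show that subgame perfection does not determine the portfolio of a mean-variance or mean-deviation investor in continuous time. In the Black--Scholes market with constant coefficients we construct a continuum of bounded $C^\infty$ feedback equilibria, in which the investor reacts to her wealth relative to a benchmark portfolio. Each corresponds to a smooth classical solution of the same extended HJB equation with the same terminal condition. The solutions arise from an instability that is passed from infinitely short to ever longer wavelengths. For the variance, and more generally for dynamic deviation measures with a uniformly convex analytic driver, we deduce that the terminal wealths of smooth equilibria with two memory variables are dense among all affordable claims. In particular, the precommitted Markowitz optimum is a limit of equilibrium outcomes.}
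\end{quote}

\section{Introduction}

An investor who weighs the mean of her terminal wealth against its dispersion will later want to abandon the plan she starts with. Following Strotz (1955), the usual remedy is to regard her successive selves as players and to look for a subgame-perfect equilibrium. This was formalised in continuous time by Ekeland and Lazrak (2006), Ekeland and Pirvu (2008) and Bj\"ork and Murgoci (2010); see He and Zhou (2021) for a survey. Basak and Chabakauri (2010) found an equilibrium for the variance. Pistorius and Stadje (2017) introduced dynamic deviation measures, which share the recursive structure of the variance, and found an equilibrium for these. Both policies are explicit, and we call them the \emph{classical} ones.

The approach is a theory of portfolio choice only to the extent that it selects a portfolio. Uniqueness for the extended Hamilton--Jacobi--Bellman (HJB) equation is among the open problems listed by Bj\"ork {\em et al.}~(2017). In the two problems above one would expect it to hold: the horizon is finite, the data are smooth, and in discrete time backward induction has a single solution for the variance, whatever the investor is allowed to remember.

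In this paper we show that uniqueness fails in both problems, within the class of $C^\infty$ solutions (Theorem~\ref{main}). It is enough that the investor may compare her wealth with that of one benchmark portfolio with deterministic weights. For suitable deterministic drifts, current wealth and current stock prices already suffice (Corollary~\ref{markov}). We then show that for the variance the failure is complete: every affordable claim is an $L^2$-limit of terminal wealths of smooth equilibria (Theorem~\ref{dense}).

\smallskip
\noindent{\bf Market and objective.} Let $W$ be a $d$-dimensional Brownian motion on $[0,T]$, and let $\E_t$ denote conditional expectation in its completed filtration $(\mathcal F_t)$. In units of the bond maturing at $T$, the prices of $d$ stocks satisfy $\td S^i/S^i=\mu_i\td t+(\Sigma\,\td W)_i$, with constant $\mu\ne0$ and invertible $\Sigma$. Put $\theta=\Sigma^{-1}\mu$ and $R_t=W_t+\theta t$, and let $\mathbb Q$ be the measure under which $R$ is a Brownian motion. For $F=\E F+\int_0^TZ^F\cdot\td W$ in $L^2(\mathcal F_T)$, the dynamic deviation measure with driver $g$ is
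$$D_t(F)=\E_t\Big[\int_t^Tg(Z^F_s)\,\td s\Big].$$
We describe a portfolio $\pi$ by its exposure $u=\Sigma^\intercal\pi$. Wealth and objective are
\begin{equation}\label{obj}
\td X_t=X_t^p\,u_t\cdot\td R_t,\quad u_t\in K,\qquad J_t=\E_t[X_T]-D_t(X_T),
\end{equation}
where $p\in\{0,1\}$ and a zeroth power is always read as $1$. We treat two models.
\begin{itemize}
\item[(A)] \emph{Amounts.} Here $p=0$ and $K=\R^d$. The driver is real-analytic, with $g(0)=0$, $\nabla g(0)=0$ and $c_0I\le\nabla^2g\le c_0^{-1}I$ for some $c_0>0$. Then $D$ is a convex dynamic deviation measure as in Stadje (2020). The choice $g(z)=\frac\gamma2|z|^2$ gives the mean-variance objective $\E_t[X_T]-\frac\gamma2\mathrm{Var}_t(X_T)$.
\item[(B)] \emph{Fractions.} Here $p=1$, $X>0$ and $K=\{\Sigma^\intercal\pi:\pi_i\ge0,\ \sum_i\pi_i\le1\}$. The driver is convex, positively homogeneous and positive away from $0$. This is the problem of Pistorius and Stadje (2017, Section~5) without jumps, with the risk aversion absorbed in $g$.
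\end{itemize}

\noindent{\bf Policies and equilibria.} A \emph{policy} consists of a finite-dimensional \emph{memory} $Y$ and a $K$-valued \emph{feedback} $\hat u(t,Y_t)$, which we require to be square-integrable. When exposure $u$ is held, the memory evolves by
$$\td Y_t=\alpha(t,Y_t,u_t)\,\td t+\psi(t,Y_t,u_t)\,\td W_t .$$
At finitely many fixed dates it may be replaced by a smooth function of its current value. The coefficients and the feedback may depend predictably on past stock prices. The memory does not enter \eqref{obj}.

We call the policy \emph{smooth} if $\hat u$ has bounded derivatives of all positive orders in $y$, and if $\alpha$, $\psi$ and all their derivatives in $(y,u)$ are bounded on each set $\{|u-\hat u|\le C\}$. These bounds are to be uniform in time, up to and including $T$. A \emph{deviation} is a $K$-valued predictable process $u$ for which $u-\hat u(\cdot,Y)$ is bounded.

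\begin{definition}
A policy is an \emph{equilibrium} if for every $t<T$, every state $(x,y)$ at time $t$ and every deviation $u$,
$$\liminf_{\epsilon\searrow0}\frac{J_t-J_t^\epsilon}{\epsilon}\ge0\quad\text{a.s.}$$
Here $J_t$ is the value of following the feedback, and $J^\epsilon_t$ is the value of using $u$ on $[t,t+\epsilon)$ and the feedback afterwards.
\end{definition}

This is the closed-loop notion of Bj\"ork and Murgoci (2010), which is also the one used in the verification theorem of Pistorius and Stadje (2017). Later selves apply the feedback to the state created by the deviation.

\begin{remark}[Relation to earlier work]
{\bf (i)} For the variance, uniqueness is known among open-loop equilibria (Hu {\em et al.}, 2017; see also Czichowsky, 2013) and among feedbacks that are affine in wealth (Huang {\em et al.}, 2017). Our feedbacks are nonlinear in wealth. General well-posedness theorems, such as those of Yong (2012) and Lei and Pun (2023), assume nondegenerate noise; see L\"u {\em et al.}~(2026) for recent results and for certain degenerate cases. Our equation is uniformly parabolic on every $[0,t]$ with $t<T$ and degenerates only at $T$.

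{\bf (ii)} Multiple equilibria are familiar on infinite horizons (Krusell and Smith, 2003; Ekeland and Lazrak, 2006). On a finite horizon, L\"u {\em et al.}~(2026) design, for each smooth non-multiplicative discount function, a degenerate control problem with two classical solutions. In Theorems~\ref{main} and~\ref{dense} the market and the preferences are given, and only the policy is constructed. Karnam {\em et al.}~(2017) make precommitted plans consistent by changing the preferences of later selves, which we leave unchanged.

{\bf (iii)} Passing a solution through infinitely many frequencies in finite time is a classical source of non-uniqueness; see Pli\'s (1963), and M\'etivier (1993) for nonlinear examples. The idea of letting a quadratic term feed each frequency from a higher one is taken from work on the Navier--Stokes equations by Coiculescu and Palasek (2025) and Cheskidov {\em et al.}~(2025). That multiplicity near the horizon can support many outcomes earlier goes back to Beno\^{\i}t and Krishna (1985).
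\end{remark}

\noindent{\bf Contents.} Section~\ref{s2} gives a verification lemma and the extended HJB equation in the presence of a benchmark. Section~\ref{s3} proves the non-uniqueness theorem, and Section~\ref{s4} the density theorem. We do not address uniqueness among feedbacks of time and wealth alone, or density in model (B).

\section{The extended HJB equation with a benchmark}\label{s2}

\begin{lemma}\label{ver}
Let a smooth policy be given, and let $h,V$ be predictable random fields of $(t,x,y)$ that equal $x$ at $t=T$. Suppose that, from every state and under every deviation, $h_t=h(t,X_t,Y_t)$ and $V_t=V(t,X_t,Y_t)$ are continuous square-integrable It\^o processes with drifts $m^h,m^V$ and volatilities $\sigma^h,\sigma^V$, and that
$$|m^h|+|\sigma^h|\le CX^p,\qquad m^V\le g(\sigma^h).$$
Suppose also that $m^h=0$ and $m^V=g(\sigma^h)$ whenever $u=\hat u$. Then the policy is an equilibrium, and $J_t=V_t$.
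\end{lemma}

\begin{proof}
If the feedback is used from time $t$ on, then $h$ is a martingale ending at $X_T$. Hence $Z^{X_T}=\sigma^h$ on $(t,T]$ and $J_t=V_t$. Now deviate on $[t,t+\epsilon)$. On that interval $Z^{X_T}=\sigma^h+\zeta$, where $\zeta$ is the representing integrand of $\int_t^{t+\epsilon}m^h\td s$. Thus $\E_t\int_t^{t+\epsilon}|\zeta|^2\td s=O(\epsilon^2)$. In both models $|g(z+z')-g(z)|\le C|z'|(1+|z|+|z'|)$, and so
\[J^\epsilon_t=\E_t[V_{t+\epsilon}]-\E_t\int_t^{t+\epsilon}g(\sigma^h+\zeta)\,\td s\le V_t+O(\epsilon^{3/2}).\qedhere\]
\end{proof}

Let $a$ be a continuous deterministic $K$-valued function, and let the benchmark $B$ solve $\td B=B^p\,a\cdot\td R$. As memory we take $Y=X-B$ in model (A) and $Y=\log(X/B)$ in model (B). With $w=u-a$,
\begin{equation}\label{Y}
\td Y=w\cdot\td R-\tfrac p2(|u|^2-|a|^2)\,\td t .
\end{equation}
Write $s=T-t$. We look for $h=x+b(s,y)$, $V=x+c(s,y)$ in model (A), and for $h=x\,b(s,y)$, $V=x\,c(s,y)$ in model (B). Put
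$$\mathcal L^wf=\big(\theta\cdot w+\tfrac p2|w|^2\big)f_y+\tfrac12|w|^2f_{yy}.$$
It\^o's formula gives $\sigma^h=X^p(b^pu+b_yw)$ and $m^h=X^p(-b_s+b^p\theta\cdot u+\mathcal L^wb)$, and the same expression with $c$ in place of $b$ for $m^V$. The conditions of Lemma~\ref{ver} therefore become the \emph{extended HJB equation}
\begin{equation}\label{hjb}
\begin{aligned}
c_s&=\max_{u\in K}\big\{c^p\,\theta\cdot u+\mathcal L^{w}c-g(b^pu+b_yw)\big\},\qquad &c(0,\cdot)&=p,\\
b_s&=b^p\,\theta\cdot\hat u+\mathcal L^{\hat u-a}b,&b(0,\cdot)&=p,
\end{aligned}
\end{equation}
where $\hat u$ is the maximiser in the first line.

The classical equilibrium is the solution $(\bar b,\bar c,\bar u)$ that does not depend on $y$, and hence not on $a$. In model (A) it is given by $\nabla g(\bar u)=\theta$, and we put $E=\R^d$. In model (B) we assume throughout that the classical investor is diversified.

\begin{assumption}\label{as}
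In model (B), the classical solution is defined on $[0,T]$. Let $f_s(\pi)=\bar c\,\mu\cdot\pi-\bar b\,g(\Sigma^\intercal\pi)$ and $\bar u=\Sigma^\intercal\bar\pi$. There is a set $I$ of stocks, whose $\mu_i$ are not all equal, such that for all $s\in[0,T]$:

{\bf (i)} $\bar\pi$ is the only maximiser of $f_s$, its positive entries are those in $I$, and they sum to one;

{\bf (ii)} $g$ is real-analytic near $\bar u$, and $\nabla^2g(\bar u)$ is positive definite on $E=\{\Sigma^\intercal\pi:\sum_i\pi_i=0,\ \pi_j=0\text{ for }j\notin I\}$;

{\bf (iii)} the common value of $\partial_if_s(\bar\pi)$, $i\in I$, is positive and exceeds $\partial_jf_s(\bar\pi)$ for all $j\notin I$.
\end{assumption}

\begin{example}
Take $d=2$, $\Sigma$ the identity and $g(z)=\gamma|z|$. Since $(\bar c/\bar b)_s=-g(\bar u)\in[-\gamma,0]$, the assumption holds if $0<|\mu_1-\mu_2|<\gamma$, $\gamma T<1$ and $(1-\gamma T)\min_i\mu_i>\gamma$. In general, if (i)--(iii) hold at $s=0$, they hold for all short horizons.
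\end{example}

In both models $(\bar b,\bar c,\bar u)$ is analytic in $s$, and the projection of $\theta$ on $E$ is non-zero. We write this projection as $\vartheta\e$, with $\vartheta>0$ and $|\e|=1$. Let $G$ be the restriction of the form $\nabla^2g(\bar u(0))$ to $E$, and put $\kappa=\e\cdot G^{-1}\e>0$. We take benchmarks of the form
$$a=\bar u-\delta(s)\,\e,\qquad 0\le\delta\le\delta_*,$$
where $\delta_*\in(0,1]$ is any constant so small that $a\in K$. We write $b=\bar b+H$ and $c=\bar c+U$. The \emph{jet} $\j$ of a pair of functions consists of the functions and their first two space derivatives.

\begin{lemma}\label{max}
For $s\in[0,T]$, $|\delta|\le\delta_*$ and $\j(H,U)$ in a fixed neighbourhood of $0$, the maximum in \eqref{hjb} is attained at a single point $\bar u+v$, with $v\in E$. The function $v$ is analytic in $(s,\delta,\j)$ and vanishes at $\j=0$. Hence \eqref{hjb} reads
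\begin{equation}\label{sys}
\partial_s(H,U)=\mathcal G\big(s,\delta(s),\j(H,U)\big),
\end{equation}
with $\mathcal G$ analytic and $\mathcal G(s,\delta,0)=0$. The second-order terms in the linearisation of $\mathcal G$ at $\j=0$ are $\frac12\delta^2H_{yy}+O(1)U_{yy}$ in the first component and $\frac12\delta^2U_{yy}$ in the second.
\end{lemma}

\begin{proof}
At $\j=0$ the maximand does not depend on $\delta$. In model (A) it is uniformly concave for small $\j$. In model (B), for small $\j$, it is close to its value at $\j=0$, uniformly on $K$ and in $C^2$ near $\bar u$. By Assumption~\ref{as}(i) all maximisers are then near $\bar u$, by (iii) they lie in $\bar u+E$, and by (ii) there is only one. The implicit function theorem gives analyticity. The maximand does not contain $H_{yy}$, so the last assertion follows from the envelope theorem.
\end{proof}

\section{Non-uniqueness theorem}\label{s3}

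\begin{theorem}\label{main}
Consider model {\rm(A)}, or model {\rm(B)} under Assumption~\ref{as}. There exist a continuous benchmark $a$, smooth for $t<T$, and a function $\hat u\in C_b^\infty([0,T]\times\R)$ with the following properties.

{\bf (i)} For every $\zeta\in\R$, the feedback $\hat u(t,Y_t+\zeta)$ with memory \eqref{Y} is a smooth equilibrium.

{\bf (ii)} Each of these feedbacks is the unique maximiser in \eqref{hjb} for a solution $b,c\in C^\infty_b([0,T]\times\R)$. These solutions agree with the classical one to infinite order at maturity.

{\bf (iii)} From every initial state, the terminal wealths of these equilibria differ from each other and from the classical one.

Moreover, $\hat u$ may be chosen as close to $\bar u$, uniformly, as we wish.
\end{theorem}

The theorem is a consequence of the following statement about \eqref{sys}.

\begin{proposition}\label{pde}
There are a continuous $\delta:[0,T]\to[0,\delta_*]$, smooth and positive on $(0,T]$, and a solution $(H,U)$ of \eqref{sys} such that:

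{\bf (i)} $H$, $U$ and $v$ lie in $C_b^\infty([0,T]\times\R)$ and vanish to infinite order at $s=0$, and $|v|\le\delta/2$;

{\bf (ii)} for $s>0$, $H$ and $U$ are real-analytic in $y$, and their jet tends to $0$ as $|y|\to\infty$;

{\bf (iii)} there are arbitrarily small $s>0$ at which neither $H(s,\cdot)$ nor $(H-U)(s,\cdot)$ vanishes identically.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\hat u=\bar u+v$. Equation \eqref{hjb} is invariant under translations in $y$, so (i) and (ii) follow from Lemmas~\ref{ver} and~\ref{max}. The last assertion holds because $|v|\le\delta_*/2$.

We have $v\not\equiv0$. Otherwise $H$ would be a bounded solution of $H_s=p\,\theta\cdot\bar u\,H+\mathcal L^{\delta\e}H$ with zero initial value, and so $H\equiv0$.

Suppose that $\zeta\ne\zeta'$ give the same terminal wealth. Wealth is a $\mathbb Q$-martingale, so the two wealth processes coincide, and so do the exposures and the memories. The volatility $\delta\e+v$ of $Y$ has norm at least $\delta/2$, so $Y_t$ has full support at every time strictly between the initial time and $T$. Hence $v(s,\cdot)$ is periodic for the corresponding $s$. Since it vanishes at infinity, it is zero. The argument of the preceding paragraph applies on every interval $[0,s']$, so this contradicts Proposition~\ref{pde}(iii). The comparison with the classical policy is the same.
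\end{proof}

The idea behind Proposition~\ref{pde} is as follows. For constant $\delta$, the linearised system amplifies wavelengths of order $\delta^2$ at a rate of order $\delta^{-2}$, and damps shorter ones. The leading nonlinear term in the equation for $U$ is a square. An amplified wave packet therefore leaves behind a bump of positive mass, which contains all longer wavelengths. Raising $\delta$ destroys the packet and amplifies the bump. Infinitely many such stages fit into a finite time. We now make this precise, using two lemmas whose proofs are given at the end of the section.

\smallskip
\noindent{\bf Stages.} For large $n$ put
$$M=M_n=2^n,\qquad\delta_n=e^{-n^3},\qquad\rho=\delta_{n-1}/\delta_n,\qquad\ell_n=\delta_n^2/(\kappa\vartheta^2).$$
Fix a smooth non-increasing $\chi$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. \emph{Stage $n$} is parametrised by $\tau\in[0,M^2]$ through
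$$q(\tau)=\rho^{-1}+(1-\rho^{-1})\chi(\tau-M),\qquad\delta=\delta_n/q,\qquad\td s=\ell_n^2\delta^{-2}\td\tau .$$
Thus $\delta=\delta_n$ for $\tau\le M$ and $\delta=\delta_{n-1}$ for $\tau\ge M+1$. The stage has length $O(M^2\delta_n^2)$ in $s$. We place the stages end to end, so that stage $n$ occupies $[s_n,s_{n-1}]$ with $s_n\searrow0$. This defines a smooth function $\delta(s)$ for small $s>0$. On stage $n$ its $j$th derivative is $O(\delta_n^{-C_j})$, and $s\le\delta_{n-1}$. On that stage we use the variables
\begin{equation}\label{scal}
z=y/\ell_n,\qquad H=\vartheta^{-1}\delta_n\ell_n\Psi^1,\qquad U=\ell_n^2\Psi^2 .
\end{equation}
We write $\hat f(k)=\int e^{-ikz}f(z)\td z$.

\begin{lemma}\label{nf}
On stage $n$, equation \eqref{sys} becomes
$$\Psi_\tau=\mathsf A(\tau,-i\partial_z)\Psi+N(\tau,\j\Psi),$$
where
$$\mathsf A(\tau,k)=-\tfrac12k^2I+\mathsf C_{q(\tau)}(k)+\mathsf P(\tau,k),\qquad
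\mathsf C_q(k)=\begin{pmatrix}-iq^2k&-qk^2\\-iqk&0\end{pmatrix},$$
and $\mathsf P$ is a polynomial of degree at most two in $k$ with coefficients $O(\delta_{n-1})$. The function $N(\tau,\cdot)$ is a power series without constant or linear terms, which converges and is bounded on a complex ball, uniformly in $n$ and $\tau$. Its second component is
\begin{equation}\label{square}
N^2=\tfrac\kappa2f^2+O\big(\delta_{n-1}|\j\Psi|^2+|\j\Psi|^3\big),\qquad f:=\Psi^2_{zz}-q\Psi^1_z .
\end{equation}
\end{lemma}

For $r\ge0$ and functions $\phi$ with $\hat\phi\in C^1$ define
$$|\phi|_r=\sup_k(1+k^2)e^{r|k|}\big(|\hat\phi(k)|+|\hat\phi'(k)|\big),$$
and define $\|\phi\|_r$ in the same way with $(1+k^2)^2$ in place of $1+k^2$. Convolution gives $|\phi_1\phi_2|_r\le C|\phi_1|_r|\phi_2|_r$, and clearly $|\j\Psi|_r\le C\|\Psi\|_r$. Summing the power series, we find for small arguments, uniformly in $r$,
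\begin{equation}\label{alg}
|N(\tau,\j\Psi)-N(\tau,\j\tilde\Psi)|_r\le C(\|\Psi\|_r+\|\tilde\Psi\|_r)\|\Psi-\tilde\Psi\|_r .
\end{equation}

A real pair $\Psi_0$ is an \emph{$n$-seed of size $x$} if $m=\hat\Psi_0(0)\in\R^2$ satisfies
\begin{equation}\label{seed}
|m|=e^{x-M_n/6},\qquad\sup_k|\hat\Psi_0'(k)|\le|m|/n,\qquad\|\Psi_0\|_{\delta_n}\le|m|/\delta_n .
\end{equation}
We write $A_1\lesssim A_2$ if $A_1\le CM^CA_2$, with $C$ independent of $n$ and of the seed. Put $k_*=\frac12(2+\sqrt5)^{1/2}$.

\begin{lemma}\label{stage}
Let $n$ be large and let $\Psi_0$ be an $n$-seed of size $x$, with $|x|\le n^3$. Then there is a solution $\Psi$ on stage $n$ that starts at $\Psi_0$, depends continuously on $\Psi_0$, and satisfies:

{\bf (i)} $\|\Psi(\tau)\|_{\delta_n}\le e^{-M/25}$ for all $\tau$;

{\bf (ii)} $|\hat\Psi^1(M,k_*)|\ge e^{-M}$ and $|\hat\Psi^2(M,k_*)|\lesssim|\hat\Psi^1(M,k_*)|$;

{\bf (iii)} in the variables of stage $n-1$, its final value is an $(n-1)$-seed of size $x'$, with $|x'-2x|\le Cn^2$.
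\end{lemma}

\begin{proof}[Proof of Proposition~\ref{pde}]
Fix a large $n_0$. We use the stages $n>n_0$.

\smallskip
\noindent{\bf Step 1: shooting.} For $n_1>n_0$, start at $s_{n_1}$ from
$$\hat\Psi_0(k)=\big(0,\exp(x-M_{n_1}/6-k^2/n_1^4)\big),\qquad|x|\le n_1^3 .$$
This is an $n_1$-seed of size $x$. Suppose that, as $x$ runs through some compact interval, the solution reaches $s_n$ with an $n$-seed whose size depends continuously on $x$ and has range $[-n^3,n^3]$. Since $2n^3-Cn^2>(n-1)^3$, Lemma~\ref{stage}(iii) and the intermediate value theorem give the same statement for $n-1$ on a subinterval. By induction there is a solution on $[s_{n_1},s_{n_0}]$ that passes, at each $s_n$, through an $n$-seed of size at most $n^3$ in absolute value.

\smallskip
\noindent{\bf Step 2: continuation to $s=T$.} Put $\underline\delta=\delta_{n_0}$. After $s_{n_0}$, raise $\delta$ smoothly from $\underline\delta$ to $\delta_*$ during a time $\underline\delta^6$, and then keep it constant. In this step we use the original variables, with frequency $\eta$ dual to $y$.

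By Lemma~\ref{max}, after conjugation by $\mathrm{diag}(1,C\underline\delta^{-2})$ the symbol of the linearised system has Hermitian part at most $-\underline\delta^2\eta^2/4+C\underline\delta^{-6}$. Once $\delta=\delta_*$, the same holds with $\delta_*$ in place of $\underline\delta$. The linear propagator from $s'$ to $s$ and its $\eta$-derivative are therefore bounded by
$$\underline\delta^{-C}\exp\big(-\underline\delta^2\eta^2(s-s')/8\big),\qquad s_{n_0}\le s'\le s\le T,$$
with $C$ independent of $n_0$. Take $r=\ell_{n_0}\underline\delta$. Duhamel's operator then maps $L^\infty(|\cdot|_r)$ to $L^\infty(\|\cdot\|_r)$ with norm at most $\underline\delta^{-C}$. By \eqref{seed}, the value at $s_{n_0}$ has norm at most $\underline\delta^{-C}\exp(-2^{n_0}/6)$, which for large $n_0$ is below any fixed power of $\underline\delta$. Estimate \eqref{alg} also holds for the nonlinear part of $\mathcal G$. So the contraction principle continues the solution up to $T$, with $\|(H,U)\|_r\le\underline\delta^2$. In particular $|v|\le\delta/2$ there.

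\smallskip
\noindent{\bf Step 3: the limit $n_1\to\infty$.} On compact subsets of $(0,T]$, the Fourier transforms of these solutions decay exponentially in $\eta$, uniformly in $n_1$. They are uniformly Lipschitz in $\eta$ and, by the equation, in $s$. A subsequence therefore converges to a solution of \eqref{sys} on $(0,T]$, which satisfies (ii).

By Lemma~\ref{stage}(i), every $y$-derivative of $(H,U)$ is bounded on stage $n$ by a fixed power of $\delta_n^{-1}$ times $\exp(-2^n/25)$. By the equation and the bounds on the derivatives of $\delta$, the same holds for all mixed derivatives of $H$, $U$ and $v$. These bounds tend to $0$ faster than any power of $\delta_n$, which proves (i).

Finally, consider the time in stage $n$ at which $\tau=M$. The inequalities of Lemma~\ref{stage}(ii) pass to the limit. With \eqref{scal} they give $\hat H\ne0$ and $|\hat U|\lesssim\delta_n|\hat H|$ at $\eta=k_*/\ell_n$. This proves (iii).
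\end{proof}

In some markets the benchmark is a function of the current stock prices.

\begin{corollary}\label{markov}
Consider the mean-variance problem. There are continuous deterministic drifts $\mu(t)$, uniformly as close to $\mu$ as we wish, for which there is a continuum of equilibria whose feedback is a function of $(t,X_t,S_t)$, smooth in $(X_t,S_t)$.
\end{corollary}

\begin{proof}
Replace $\theta$ by $\theta+\gamma\delta(s)\e$. Then $\bar u=\theta/\gamma+\delta\e$, and $a=\theta/\gamma$ is constant. The equations for $(H,U)$ do not contain $\bar b$ or $\bar c$. They still depend analytically on $\delta$ and have the same scaling limit at $\delta=0$. So Lemmas~\ref{max} and~\ref{nf} hold with the same proofs, and the construction is unchanged. Now $Y=X-B_0-a\cdot R$, and $R_t$ is an affine function of $t$ and the $\log S^i_t$.
\end{proof}

\subsection*{Proofs of Lemmas~\ref{nf} and \ref{stage}}

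\begin{proof}[Proof of Lemma~\ref{nf}]
Write $v=\delta\nu$, so that $w=\delta(\e+\nu)$. Since $\delta_n=q\delta$, \eqref{scal} gives
$$H_y=\frac{q\delta}{\vartheta}\Psi^1_z,\quad H_{yy}=\frac{\kappa\vartheta}{q\delta}\Psi^1_{zz},\quad H_s=\frac{\kappa\vartheta\delta}{q}\Psi^1_\tau,\quad U_{yy}=\Psi^2_{zz},\quad U_s=\delta^2\Psi^2_\tau .$$
Moreover $H$, $U$ and $U_y$ are constant multiples of $(q\delta)^3\Psi^1$, $(q\delta)^4\Psi^2$ and $(q\delta)^2\Psi^2_z$.

Subtract $\bar c_s$ from the maximand in \eqref{hjb}. The result is analytic in $(s,\delta,q,\nu,\j\Psi)$ and vanishes at $\delta=0$. Its term of order $\delta$ is $\delta\,(\bar c^p\theta-\bar b^p\nabla g(\bar u))\cdot\nu$, which is zero for $\nu\in E$ by the first-order condition for $\bar u$. Its quotient by $\delta^2$ is therefore analytic too. At $s=\delta=0$ this quotient equals
$$\tfrac12|\e+\nu|^2\Psi^2_{zz}-q(1+\e\cdot\nu)\Psi^1_z-\tfrac12\nu\cdot G\nu .$$
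For small $\j\Psi$ this has the nondegenerate maximiser $\nu=f\,(G-\Psi^2_{zz})^{-1}\e$. By the implicit function theorem and the uniqueness in Lemma~\ref{max}, $\nu$ is analytic in $(s,\delta,q,\j\Psi)$ for $q\in[0,1]$ and small $s$, $\delta$ and $\j\Psi$.

Multiply the equation for $H$ by $q/(\kappa\vartheta\delta)$. Then both components of $\Psi_\tau$ are analytic in these variables, and they vanish at $\j\Psi=0$. At $s=\delta=0$ they are
\begin{align*}
\Psi^1_\tau&=\kappa^{-1}q\,\e\cdot\nu+\tfrac12|\e+\nu|^2\Psi^1_{zz},\\
\Psi^2_\tau&=\tfrac12\Psi^2_{zz}-q\Psi^1_z+\tfrac12f^2\,\e\cdot(G-\Psi^2_{zz})^{-1}\e .
\end{align*}
The linear part of the first line is $qf+\frac12\Psi^1_{zz}$. Since $s,\delta\le\delta_{n-1}$ on stage $n$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{stage}]
We use repeatedly that $\delta_{n-1}$ and $\rho^{-1}$ are smaller than any power of $M^{-1}$, while $\delta_n^{-1}=e^{o(M)}$. Put $\ve=|m|e^{M/8}$. Then
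\begin{equation}\label{sizes}
|m|=e^{-M/6+o(M)},\qquad\ve=e^{-M/24+o(M)},\qquad|m|e^{M/32}\le\ve^3 .
\end{equation}

\noindent{\bf Step 1: the instability.} The eigenvalues $\omega_\pm$ of $\mathsf C_1(k)$ solve $\omega^2+ik\omega-ik^3=0$. For $k>0$ write $\sqrt{1-4ik}=\xi_1-i\xi_2$ with $\xi_1>1$, so that $\xi_1^2-\xi_2^2=1$ and $\xi_1\xi_2=2k$. Then
$$\omega_\pm=\tfrac k2\big(\pm\xi_2+i(-1\pm\xi_1)\big).$$
The growth rate $\lambda(k)=\mathrm{Re}\,\omega_+-k^2/2$, extended to an even function of $k$, is
\begin{equation}\label{rate}
\lambda(k)=\tfrac12k(\xi_2-k)=\tfrac18\big[1-(\xi_1^2-\xi_1-1)^2\big].
\end{equation}
Since $\xi_2\le2k$, we have $\lambda(k)\le\min(k^2/2,1/8)$. The value $1/8$ is attained when $\xi_1=(1+\sqrt5)/2$, that is, at $k=k_*$. Note that $\omega_+$ is not real.

\smallskip
\noindent{\bf Step 2: linear estimates.} Let $\Phi(\tau,\tau';k)$ be the propagator of $\mathsf A(\tau,k)$. We claim that
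\begin{equation}\label{prop}
|\Phi|+|\partial_k\Phi|\lesssim\exp\int_{\tau'}^\tau\Lambda(\sigma,k)\td\sigma,\qquad
\Lambda=\begin{cases}\lambda(k),&|k|\le40,\ \sigma\le M,\\-k^2/10,&\text{otherwise.}\end{cases}
\end{equation}
After conjugation by $\mathrm{diag}(1,4)$, the Hermitian part of $-\frac12k^2I+\mathsf C_q$ is at most $-\frac38k^2+2q|k|\le-\frac14k^2+8q^2$. Hence
$$|\Phi|\le4\exp\Big(-\tfrac15k^2(\tau-\tau')+\int_{\tau'}^\tau(8q^2+C\delta_{n-1})\td\sigma\Big).$$
For $|k|>40$ this is at most $4e^{-k^2(\tau-\tau')/6}$. For $\tau'\ge M$ the integral is at most $9$. It remains to consider $|k|\le40$ and $\tau\le M$. Putting $\mathsf C_1$ in triangular form gives $|e^{\sigma(\mathsf C_1-k^2/2)}|\le C(1+\sigma)e^{\lambda(k)\sigma}$. By Gronwall's lemma, including $\mathsf P$ costs a factor $\exp(C\delta_{n-1}M^2)\le2$. This proves \eqref{prop} for $\Phi$. The bound for the derivative follows from
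$$\partial_k\Phi(\tau,\tau')=\int_{\tau'}^\tau\Phi(\tau,\sigma)\,\partial_k\mathsf A(\sigma)\,\Phi(\sigma,\tau')\,\td\sigma,\qquad|\partial_k\mathsf A|\le C(1+|k|).$$

Put
$$r(\tau)=\min(1,\delta_n+\tau),\quad\mathcal E(\tau)=e^{\min(\tau,M)/8},\quad[\Psi]=\sup_\tau\frac{\|\Psi(\tau)\|_{r(\tau)}}{\mathcal E(\tau)} .$$
For $|k|>40$, the decay in \eqref{prop} absorbs the factor $e^{(r(\tau)-r(\tau'))|k|}$, and integration over $\tau'$ gains a factor $k^{-2}$. So the linear solution $\Psi_L=\Phi(\cdot,0)\Psi_0$ and Duhamel's operator $\mathcal T\phi(\tau)=\int_0^\tau\Phi(\tau,\tau')\phi(\tau')\td\tau'$ satisfy
\begin{equation}\label{duh}
[\Psi_L]\lesssim|m|/\delta_n,\qquad[\mathcal T\phi]\lesssim\sup_\tau|\phi(\tau)|_{r(\tau)}/\mathcal E(\tau).
\end{equation}
By \eqref{seed} we also have $|\hat\Psi_0|+|\hat\Psi_0'|\le|m|(2+|k|)$. Hence
\begin{equation}\label{lin}
\|\Psi_L(\tau)\|_1\lesssim|m|\mathcal E(\tau)\quad(\tau\ge1),\qquad\|\Psi_L(M^2)\|_1\lesssim|m|e^{M/32}\le\ve^3 .
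\end{equation}
For the second bound, use $\lambda(k)\le1/32$ when $|k|\le1/4$. When $1/4<|k|\le40$, the exponent in \eqref{prop} is at most $M/8-(M^2-M)/160<0$.

\smallskip
\noindent{\bf Step 3: the nonlinear solution.} Consider the map $\Psi\mapsto\Psi_L+\mathcal TN(\cdot,\j\Psi)$ on the ball $[\Psi]\le2[\Psi_L]$. By \eqref{alg} and \eqref{duh}, its Lipschitz constant is $\lesssim e^{M/8}|m|/\delta_n=\ve/\delta_n$, which tends to $0$. So it has a fixed point $\Psi$, which depends continuously on $\Psi_0$, and $[\Psi-\Psi_L]\lesssim\ve|m|/\delta_n^2\le|m|$.

By \eqref{lin}, $\|\Psi(\tau)\|_1\lesssim|m|\mathcal E(\tau)$ for $\tau\ge1$. For $\tau\le1$ we have $\|\Psi(\tau)\|_{r(\tau)}\lesssim|m|/\delta_n$, and $|m|/\delta_n^2\le\ve$. In both ranges, then, $|N|_{r(\tau)}\lesssim\ve|m|\mathcal E(\tau)$. Using \eqref{duh} again,
\begin{equation}\label{non}
\|\Psi(\tau)\|_{r(\tau)}\lesssim\ve,\qquad\|(\Psi-\Psi_L)(\tau)\|_{r(\tau)}\lesssim\ve^2,\qquad\|\Psi(M^2)\|_1\lesssim\ve^2 .
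\end{equation}
The first bound and \eqref{sizes} give (i).

\smallskip
\noindent{\bf Step 4: the seed is amplified.} At $k=k_*$, the right and left eigenvectors of $\mathsf C_1$ for $\omega_+$ are $\mathbf r=(\omega_+,-ik_*)^\intercal$ and $\mathbf l=(\omega_+,-k_*^2)$. Since $m$ is real and $\omega_+$ is not, $|\mathbf l\,m|\ge c|m|$ for an absolute constant $c>0$. As $\hat\Psi_0(k_*)=m+O(|m|/n)$, the same holds for $\mathbf l\,\hat\Psi_0(k_*)$ with a smaller $c$.

Let $\tau\in[M-1,M]$. The other eigenvalue has negative growth rate, so by Step~2 and \eqref{non},
$$\Big|\hat\Psi(\tau,k_*)-e^{\tau(\omega_+-k_*^2/2)}\,\frac{\mathbf l\,\hat\Psi_0(k_*)}{\mathbf l\,\mathbf r}\,\mathbf r\Big|\lesssim|m|+\delta_{n-1}\ve+\ve^2 .$$
The right-hand side is $o(\ve)$ even after multiplication by any power of $M$. This proves (ii).

For these $\tau$ the function $f$ of \eqref{square} satisfies $\hat f=(\mathsf C_1\hat\Psi)^1$, so $|\hat f(\tau,k_*)|\ge c\ve$. Also $|\partial_k\hat f|\lesssim\ve$. Hence $|\hat f|\ge c\ve/2$ on an interval of length at least $1/(CM^C)$, and Plancherel's theorem gives
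\begin{equation}\label{low}
\ve^2\lesssim\int_{M-1}^M\int_\R f^2\,\td z\,\td\tau .
\end{equation}

\noindent{\bf Step 5: the next seed.} Since $\mathsf C_q(0)=0$, we have $|\Phi(\tau,\tau';0)-I|\lesssim\delta_{n-1}$. Evaluate Duhamel's formula at $k=0$, and use \eqref{square} together with $\int|\j\Psi|^2\td z\lesssim\ve^2$. This gives
$$\Big|\hat\Psi^2(M^2,0)-\frac\kappa2\int_0^{M^2}\!\!\int_\R f^2\,\td z\,\td\tau\Big|\lesssim|m|+(\delta_{n-1}+\ve)\ve^2 .$$
By \eqref{sizes} and \eqref{low} it follows that $\ve^2\lesssim\hat\Psi^2(M^2,0)$.

In the variables of stage $n-1$, the final value $\Psi_1$ has Fourier transform
$$\hat\Psi_1(k)=\rho^{-6}\big(\rho\hat\Psi^1,\hat\Psi^2\big)(M^2,k/\rho^2).$$
Put $m'=\hat\Psi_1(0)$. From the lower bound just proved and from \eqref{non},
$$\rho^{-6}\ve^2\lesssim|m'|\lesssim\rho^{-5}\ve^2,\qquad\sup_k|\hat\Psi_1'|\lesssim\rho^{-7}\ve^2\lesssim\rho^{-1}|m'|,\qquad\|\Psi_1\|_{\rho^{-2}}\lesssim\rho^9|m'| .$$
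For large $n$ we have $\rho^{10}\le\delta_{n-1}^{-1}$, so $\Psi_1$ is an $(n-1)$-seed. Since $\log\rho=O(n^2)$ and $\log\ve=x-M/24$, its size is
$$x'=\log|m'|+M/12=2x+O(n^2).$$
This proves (iii).
\end{proof}

\section{Density of equilibrium outcomes}\label{s4}

The equilibria of Theorem~\ref{main} are very close to the classical one. However, any freedom near the horizon can be used to discipline all earlier selves. The threat is a lottery over continuation equilibria that have nearly the same value but different means. The later selves hardly mind which is drawn, while the current self pays for the added dispersion.

\begin{theorem}\label{dense}
Consider model {\rm(A)} with initial wealth $x_0$. For every $F\in L^2(\mathcal F_T)$ with $\E^{\mathbb Q}[F]=x_0$ and every $\ve>0$, there is a smooth equilibrium, with at most two memory variables at any time, whose terminal wealth satisfies $\|X_T-F\|_{L^2}<\ve$.
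\end{theorem}

\begin{proof}
Here $\e=\theta/|\theta|$. Let $(H,U)$ be as in Proposition~\ref{pde}. Take $0<T_1<T_0<T$, with $s=T-T_0$ one of the times in part (iii) of that proposition. On $[T_0,T]$ we use the policy of Theorem~\ref{main}, with its fields $h$ and $V$. We extend the policy and the fields backwards so that Lemma~\ref{ver} applies. Throughout, $\tilde u=u-\hat u$.

\smallskip
\noindent{\bf Step 1: an open set of continuation values.} Put $H_0=H(T-T_0,\cdot)$ and $L_0=(H-U)(T-T_0,\cdot)$. Both functions are analytic, vanish at infinity and are not identically zero. So there is a point $y_0$ with $H_0'(y_0)L_0'(y_0)\ne0$.

On $[T_1,T_0)$ let the memory be $(y,\xi)\in\R\times[-1,1]$, with $\td\xi=0$ and $\td y=\xi\,\e\cdot\td R$. At $T_0$ we discard $\xi$. With $\Delta=T_0-t$ and $\mathcal N$ a standard normal variable, put
$$P(t,y,\xi)=\E H_0\big(y+\xi\sqrt\Delta\,\mathcal N\big),\qquad L(t,y,\xi)=\E L_0\big(y+\xi|\theta|\Delta+\xi\sqrt\Delta\,\mathcal N\big),$$
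and
$$h=x+\bar b+P,\qquad V=x+\bar c+P-L,\qquad\hat u=\bar u-\xi P_y\,\e .$$
These fields match at $T_0$. It\^o's formula gives $\sigma^h=\bar u+\tilde u$, $m^h=\theta\cdot\tilde u$ and $m^V=g(\bar u)+\theta\cdot\tilde u$. Since $\nabla g(\bar u)=\theta$ and $g$ is convex, the conditions of Lemma~\ref{ver} hold on this interval.

At $(y_0,0)$ the map $(y,\xi)\mapsto(P,L)(T_1,y,\xi)$ has Jacobian determinant
$$H_0'(y_0)L_0'(y_0)\,|\theta|\,(T_0-T_1)\ne0 .$$
So $(P,P-L)(T_1,\cdot)$ is a local diffeomorphism. For some constants $P_*,Q_*$ and $r_0>0$ there is therefore a smooth $2\pi$-periodic curve $\varphi\mapsto(y(\varphi),\xi(\varphi))$ along which it equals
$$P_1(\varphi)=P_*+r_0\sin\varphi,\qquad Q_1(\varphi)=Q_*+r_0\big(\cos\varphi-\tfrac13\cos^3\varphi\big).$$
We have $Q_1'=-r_0\sin^3\varphi$. This vanishes only on $\pi\mathbb Z$, and there $Q_1''=0$ and $P_1'\ne0$.

\smallskip
\noindent{\bf Step 2: sustaining a prescribed claim.} Let $Z$ be a bounded predictable process with $|\nabla g(Z)\cdot\e|$ bounded away from $0$. Let $F'$ be $\int_0^{T_1}Z\cdot\td W$ plus the constant that makes $\E^{\mathbb Q}[F']=x_0$. Write
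$$X^0_t=\E^{\mathbb Q}_t[F']=x_0+\int_0^tu^0\cdot\td R .$$
The process $u^0$ is square-integrable, because $F'$ has moments of all orders.

On $[0,T_1)$ the feedback is $\hat u=u^0$. The memory is a scalar $\varphi$ with $\td\varphi=\alpha\,\td t+\psi\cdot\td W$, and at $T_1$ it is replaced by $(y(\varphi),\xi(\varphi))$. Define
\begin{align*}
h&=x+\bar b(T-T_1)+\E_t[F']-X^0_t+P_1(\varphi),\\
V&=x+\bar c(T-T_1)+\E_t[F']-X^0_t-D_t(F')+Q_1(\varphi).
\end{align*}
These fields match at $T_1$, and
$$\sigma^h=Z+\tilde u+P_1'\psi,\qquad m^h=\theta\cdot\tilde u+P_1'\alpha+\tfrac12P_1''|\psi|^2,\qquad m^V-g(\sigma^h)=Q_1'\alpha+\Gamma,$$
where
$$\Gamma=\theta\cdot\tilde u+\tfrac12Q_1''|\psi|^2+g(Z)-g(Z+\tilde u+P_1'\psi).$$

We first choose $\psi$. Let $\chi_1$ be a smooth periodic cut-off that equals $1$ near $\pi\mathbb Z$ and is supported where $P_1'\neq0$. Put
$$\varsigma=\frac{(\theta-\nabla g(Z))\cdot\tilde u}{\nabla g(Z)\cdot\e},\qquad\psi=\frac{\chi_1(\varphi)}{P_1'(\varphi)}\,\varsigma\,\e,\qquad u'=\tilde u+\varsigma\e .$$
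Then $\nabla g(Z)\cdot u'=\theta\cdot\tilde u$ and $|\theta|\varsigma=(\theta-\nabla g(Z))\cdot u'$. The second identity gives $|\varsigma|+|\tilde u|\le C|u'|$. Where $\chi_1=1$, the first identity and uniform convexity give
$$\Gamma\le\frac{Q_1''}{2(P_1')^2}\,\varsigma^2-\frac{c_0}2|u'|^2 .$$
Since $Q_1''=0$ on $\pi\mathbb Z$, there are $c\in(0,1]$ and a deterministic periodic neighbourhood of $\pi\mathbb Z$ on which $\Gamma\le-c|\tilde u|^2$.

We now choose $\alpha$. Let $\chi_2$ be a smooth periodic cut-off with values in $[0,1]$, supported in that neighbourhood and equal to $1$ near $\pi\mathbb Z$. Put
$$\alpha=-\frac{1-\chi_2(\varphi)}{Q_1'(\varphi)}\,\big(\Gamma+|\tilde u|^2\big).$$
Then
$$m^V-g(\sigma^h)=\chi_2\Gamma-(1-\chi_2)|\tilde u|^2\le-c|\tilde u|^2 .$$
If $\tilde u=0$, then $\alpha=\psi=0$, so that $m^h=0$ and $m^V=g(\sigma^h)$. The coefficients are smooth in $(\varphi,\tilde u)$, and they and all their derivatives are bounded for bounded $\tilde u$. By Lemma~\ref{ver} the policy is a smooth equilibrium. Started from $x_0$, it yields $X_{T_1}=F'$.

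\smallskip
\noindent{\bf Step 3: approximation.} On $[T_1,T]$ the feedback is bounded by a constant that does not depend on $T_1$, $T_0$ or $Z$. Hence $\|X_T-F'\|_{L^2}\le C\sqrt{T-T_1}$. Since $F$ and $F'$ have the same $\mathbb Q$-expectation and $\td\mathbb Q/\td\mathbb P\in L^2$,
$$\|F-F'\|_{L^2}\le C\,\|Z^F-Z\,1_{[0,T_1]}\|_{L^2(\td\mathbb P\times\td t)} .$$
To choose $Z$, truncate $Z^F$ to a bounded process $Z'$ and put $Z=Z'\pm\ve'\e$. Take the plus sign where $\nabla g(Z')\cdot\e\ge0$ and the minus sign elsewhere. Then $|\nabla g(Z)\cdot\e|\ge c_0\ve'$, and $Z$ is as close to $Z^F$ as we wish. Finally take $T_1$ close to $T$.
\end{proof}

\begin{corollary}
In the mean-variance problem, the initial values $J_0$ of smooth equilibria are dense in
$$\Big(-\infty,\ x_0+\frac{e^{|\theta|^2T}-1}{2\gamma}\Big].$$
The right endpoint is the precommitted optimum, and the classical equilibrium has value $x_0+|\theta|^2T/(2\gamma)$.
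\end{corollary}

\begin{proof}
The functional $J_0$ is continuous and unbounded below on the affine set $\{F\in L^2:\E^{\mathbb Q}[F]=x_0\}$. With $\varrho=\td\mathbb Q/\td\mathbb P$, on this set
$$J_0=x_0-\mathrm{Cov}(\varrho,F)-\tfrac\gamma2\mathrm{Var}(F).$$
Its maximum is $x_0+\mathrm{Var}(\varrho)/(2\gamma)$, and $\mathrm{Var}(\varrho)=e^{|\theta|^2T}-1$. Now apply Theorem~\ref{dense}.
\end{proof}

\begin{remark}
The indeterminacy is not produced by singular strategies or by ties. The memory has bounded smooth coefficients up to the horizon, and at every state the prescribed portfolio is the unique maximiser of $m^V-g(\sigma^h)$. For an expected-utility investor, a solution of the HJB equation of this kind is optimal by the usual verification argument, so memory could not change the value. For the investors considered here, the classical policy is singled out by further requirements, such as affine feedback or approximation by discrete-time backward induction. It is not singled out by subgame perfection and smoothness.
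\end{remark}

\end{document}
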